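\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{A short determination of the lattices of a double $4H$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tra}{Tra}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\newenvironment{pf}[1][Proof]{\par\noindent[#1].\quad}{\par\rightline{q.e.d.}}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

In 2000 K.~Koike, H.~Shiga, N.~Takayama and T.~Tsutsui \cite{KSTT} investigated the \emph{double $4H$ surfaces}, the $K3$ double covers of $\PP^1\times\PP^1$ branched along four curves of bidegree $(1,1)$. Their aim was to extend the work of Matsumoto, Sasaki and Yoshida \cite{MSY} on six lines in the plane. Their study rests on the following theorem, of which we give a short proof. Here $U$ is the hyperbolic plane, $U(2)$ is $U$ with the form doubled, and $D_4$ is negative definite.

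\begin{thm}
A general double $4H$ surface has Picard number $14$. For every double $4H$ surface $S$ of Picard number $14$,
\[
\Pic(S)\cong D_4^3\oplus\langle-2\rangle\oplus\langle2\rangle,
\qquad
\Tra(S)\cong U(2)^2\oplus\langle-2\rangle^4 .
\]
\end{thm}

We work over $\C$. The word ``general'' means outside a countable union of locally closed analytic subsets of positive codimension in the parameter space.

The proof in \cite{KSTT} computes the monodromy of an elliptic fibration with twelve singular fibres, builds sixteen $2$-cycles, and reads two $8\times8$ intersection matrices from drawings. The general Picard number is obtained afterwards, from a realization theorem for lattice polarized $K3$ surfaces.

The shortest other proof known to us goes through Nikulin's theory, as set out by Ma \cite[\S3]{Ma}. The fixed curve theorem and the classification of non-symplectic involutions \cite{N2} give the invariants $(r,a,\delta)=(14,8,1)$. The uniqueness theorem for $2$-elementary lattices \cite{N1} then identifies the two lattices, and a count of moduli together with a Torelli theorem gives the general Picard number.

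Our proof uses none of these theorems. It also needs no monodromy and no intersection number of transcendental cycles. The three textbook facts on which it rests are stated in \S1.1.

In Section 1 we bound the Picard number. Three of the branch curves can be chosen to cut a real sphere into octants. The periods over the octants are the eight functions $u(\pm a_1,\pm a_2,\pm a_3)$ for a single integral $u$. They are independent because no Taylor coefficient of $u$ vanishes.

In Section 2 we determine the lattices. Descent of divisors bounds the determinant of the invariant part of $\Pic(S)$ from below, and this identifies it. Its orthogonal complement is then a unimodular lattice with the form doubled.

Several ingredients are borrowed. Cycles over real chambers are classical; see \cite{MSY}, and see \cite{Ao} for integrals attached to a quadric and hyperplanes. Lemma~\ref{descent} is a case of a proposition in \cite[\S3.1]{Ma}, deduced there from results of Nikulin and Kharlamov; we prove it by the classical argument with Hilbert's Theorem~90. The fourteen vectors in Proposition~\ref{alg} are those of \cite[Proposition 1.4]{KSTT}, and we verify them again. Halving the form of a $2$-elementary lattice is a familiar device. Our contribution is the octant argument, which we have not seen elsewhere, and the resulting elementary proof of the whole theorem.

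\section{Picard number of a double $4H$ surface}

\subsection{Notation and standard facts}

Put $Q=\PP^1\times\PP^1$, with affine coordinates $(s,t)$. Let $X^\circ\subset\C^{16}$ be the set of quadruples $x=(f_1,\dots,f_4)$ of forms of bidegree $(1,1)$ whose zero curves $H_1,\dots,H_4$ satisfy:
\begin{itemize}
\item[(g1)] each of them is irreducible;
\item[(g2)] any two meet in two distinct points;
\item[(g3)] no three have a common point.
\end{itemize}
This set is Zariski open, hence connected. The double cover
\[
S':\quad w^2=f_1f_2f_3f_4
\]
of $Q$ has twelve nodes. Blowing them up gives the double $4H$ surface $S=S(x)$. Equivalently, let $Y$ be the blow-up of $Q$ at the twelve points where the $H_i$ meet. Then $S$ is the double cover $\pi:S\to Y$ branched along the disjoint strict transforms $B_i$ of the $H_i$.

These constructions can be made over $X^\circ$. So the $S(x)$ form a smooth proper family of $K3$ surfaces, and the holomorphic $2$-form $\Omega=ds\wedge dt/w$ depends holomorphically on $x$. We identify $H_2(S,\Z)$ with $H^2(S,\Z)$ and put $\Tra(S)=\Pic(S)^\perp$. Since $\Omega$ restricts to zero on any complex curve, its periods vanish on $\Pic(S)$.

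We quote the following facts.
\begin{itemize}
\item[(F1)] For a $K3$ surface, $H^2(S,\Z)$ is a unimodular lattice of signature $(3,19)$, and $\Pic(S)$ embeds in it as a primitive sublattice \cite[VIII.3]{BHPV}.
\item[(F2)] If $N$ is a primitive nondegenerate sublattice of a unimodular lattice and $T=N^\perp$, then $N^*/N\cong T^*/T$ as groups \cite[I.2]{BHPV}.
\item[(F3)] An even unimodular lattice of signature $(p,q)$ has $p\equiv q\pmod 8$. An odd indefinite unimodular lattice is determined up to isometry by its signature \cite[V.2]{Se}.
\end{itemize}

\subsection{Eight cycles over a real sphere}

Embed $Q$ in $\PP^3$ as the quadric $y_1^2+y_2^2+y_3^2=y_0^2$, so that the curves of bidegree $(1,1)$ are the plane sections. For $a\in\R^3$ write $a\cdot y=a_1y_1+a_2y_2+a_3y_3$, and take
\[
(f_1,f_2,f_3,f_4)=(y_1,\ y_2,\ y_3,\ y_0+a\cdot y).
\]
For $a=0$ these are the four coordinate planes, and (g1)--(g3) clearly hold. Hence they hold for all $a$ in some open ball $V\subset\R^3$ with centre $0$ and radius less than $1$. In the chart $y_0=1$ the corresponding surface $S_a$ is the resolution of
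\[
y_1^2+y_2^2+y_3^2=1,\qquad w^2=y_1y_2y_3(1+a\cdot y).
\]
Up to a constant factor, which we drop, $\Omega=dA/w$ with $dA=dy_1\wedge dy_2/y_3$. On the real unit sphere, $dA$ is the area form.

For $\sigma\in\{\pm1\}^3$ let $O_\sigma$ be the octant of the real sphere on which all $\sigma_iy_i\geq0$. Put $\sigma a=(\sigma_1a_1,\sigma_2a_2,\sigma_3a_3)$, and fix a square root $c_\sigma$ of $\sigma_1\sigma_2\sigma_3$. With $O$ the positive octant, set
\[
u(a)=\int_O(1+a\cdot y)^{-1/2}\,d\mu,
\qquad d\mu=\frac{dA}{\sqrt{y_1y_2y_3}} .
\]
The measure $\mu$ is positive. It is finite, because the $y_i$ that vanish at a given point are part of a coordinate system there. So $u$ is real analytic on $V$.

\begin{lem}\label{cycles}
For each $a\in V$ and each $\sigma$, the number $2c_\sigma^{-1}u(\sigma a)$ is the period of $\Omega$ over a class in $H_2(S_a,\Z)$.
\end{lem}

\begin{pf}
The inverse image of $O_\sigma$ in $S'$ is a topological sphere. It consists of the two triangles
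\[
w=\pm c_\sigma\sqrt{|y_1y_2y_3|\,(1+a\cdot y)}
\]
glued along their sides. It is smooth except at the three vertices, which are nodes of $S'$. Near the vertex $y_1=y_2=0$, for example, put $\xi=\sigma_1y_1$ and $\eta=\sigma_2y_2$. Then $S'$ has the equation $\zeta^2=\xi\eta$, where $\zeta$ is $w$ times a unit, and our sphere is the real half-cone $\xi,\eta\geq0$. Blowing up the node replaces the vertex by a circle in the exceptional $\PP^1$. We fill this circle with a disc in that $\PP^1$. Doing so at all three vertices gives a piecewise smooth sphere in $S_a$.

Orient it so that the triangle with the sign $+$ projects positively to $O_\sigma$. On the other triangle both the orientation and $w$ change sign. The discs lie in complex curves and contribute nothing. Hence the period is
\[
2c_\sigma^{-1}\int_{O_\sigma}\frac{dA}{\sqrt{|y_1y_2y_3|\,(1+a\cdot y)}}
=2c_\sigma^{-1}u(\sigma a),
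\]
by the area-preserving substitution $y\mapsto\sigma y$.
\end{pf}

\begin{lem}\label{indep}
The eight functions $a\mapsto u(\sigma a)$ on $V$ are linearly independent over $\C$.
\end{lem}

\begin{pf}
In multi-index notation, the coefficient of $a^n$ in the Taylor series of $u$ is
\[
\binom{-1/2}{|n|}\,\frac{|n|!}{n!}\int_Oy^n\,d\mu\neq0 .
\]
So a relation $\sum_\sigma\lambda_\sigma u(\sigma a)=0$ gives $\sum_\sigma\lambda_\sigma\sigma^n=0$ for all $n$. The functions $\sigma\mapsto\sigma^n$ with $n\in\{0,1\}^3$ are the eight characters of $\{\pm1\}^3$, and they span all functions on this group. Hence every $\lambda_\sigma$ is zero.
\end{pf}

\subsection{Passing to a general member}

\begin{prop}\label{rank}
For general $x\in X^\circ$ we have $\rank\Pic(S(x))\leq14$.
\end{prop}

\begin{pf}
Let $(m_\sigma)$ be a nonzero vector in $\Z^8$. By Lemma~\ref{indep} the real analytic function $\sum m_\sigma c_\sigma^{-1}u(\sigma a)$ is not identically zero, so its zero set in $V$ has measure zero. Choose $a$ outside these countably many sets. By Lemma~\ref{cycles}, the surface $S_a$ has eight periods independent over $\Z$. So the group $K\subset H_2(S_a,\Z)$ of classes with period zero has rank at most $22-8=14$.

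Over the universal cover of $X^\circ$, identify all the groups $H_2(S(x),\Z)$ with $H_2(S_a,\Z)$ by continuation. The period of a class $\gamma\notin K$ is a holomorphic function that is nonzero at the base point, so it vanishes only on a proper analytic subset. Outside these countably many subsets, $\Pic(S(x))\subset K$.
\end{pf}

\section{Picard lattice and transcendental lattice}

\subsection{The invariant sublattice}

Now let $S$ be any double $4H$ surface, and let $\iota$ be the covering involution of $\pi:S\to Y$. Put
\[
M=\pi^*\Pic(Y),\qquad N=\{D\in\Pic(S):\iota^*D=D\}.
\]
As the kernel of $\iota^*-1$, the lattice $N$ is primitive in $\Pic(S)$, hence in $H^2(S,\Z)$ by (F1). The lattice $\Pic(Y)$ is unimodular of rank $14$, and $\pi^*$ doubles intersection numbers. So $|\det M|=2^{14}$. Let $G_1,\dots,G_4$ be the ramification curves, so that $\pi^*B_i=2G_i$.

\begin{lem}\label{descent}
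The lattice $N$ is generated by $M$ and the $G_i$. It has rank $14$, and $|\det N|\geq2^8$.
\end{lem}

\begin{pf}
Clearly $N$ contains $M$ and the $G_i$. Conversely, let $D$ be a divisor with $\iota^*D-D=\dv f$. The function $f\cdot\iota^*f$ has divisor zero, so after scaling $f$ we may assume that it equals $1$. If $f=-1$, then $D$ is invariant. Otherwise $g=1+f$ is nonzero and $\iota^*g=g/f$, so $D+\dv g$ is invariant. Thus every class in $N$ contains an invariant divisor.

An invariant divisor is an integral combination of sums $C+\iota C$ with $C\neq\iota C$ and of irreducible curves $C=\iota C$. Apart from the $G_i$, each of these is the pull-back of the curve $\pi(C)$. This proves the first assertion.

We have $2G_i\in M$. Since $K_S=0$, the ramification formula gives $G_1+\dots+G_4=-\pi^*K_Y\in M$. Hence $[N:M]\leq2^3$, and $|\det N|\geq2^{14}/2^6=2^8$.
\end{pf}

\begin{prop}\label{alg}
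We have $N\cong D_4^3\oplus\langle-2\rangle\oplus\langle2\rangle$.
\end{prop}

\begin{pf}
The lattice $P$ on the right has rank $14$ and $|\det P|=2^8$. It suffices to embed $P$ in $N$, for then $2^8=[N:P]^2\,|\det N|$, and Lemma~\ref{descent} forces $P=N$.

Let $F_s,F_t\in M$ be the pull-backs of the two rulings of $Q$. Let $E_{ij}^\pm=E_{ji}^\pm\in M$ be the exceptional curves over the two points of $H_i\cap H_j$, labelled in either order. We have $2G_i=F_s+F_t-\sum_{j\neq i}(E_{ij}^++E_{ij}^-)$, so the only nonzero products among these classes are
\[
F_s\cdot F_t=2,\qquad G_i^2=(E_{ij}^\pm)^2=-2,\qquad
G_i\cdot F_s=G_i\cdot F_t=G_i\cdot E_{ij}^\pm=1 .
\]

From now on $\{i,j,k\}=\{1,2,3\}$. Put $R_i=F_t-E_{jk}^+$. The nine classes $E_{i4}^+,E_{i4}^-,R_i$ are mutually orthogonal, of square $-2$. The class $G_i$ has product $1$ with the three of index $i$, and product $0$ with the other six. So the lattices
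\[
L_i=\langle G_i,\ E_{i4}^+,\ E_{i4}^-,\ R_i\rangle\qquad(i=1,2,3)
\]
are mutually orthogonal copies of $D_4$. Next put
\[
\Delta=F_s+F_t-E_{12}^+-E_{13}^+-E_{23}^+,\qquad
\Phi=G_1+G_2+G_3-G_4+2F_t .
\]
These two classes have the following products.
\[
\begin{array}{c|cccccc}
 & G_i & G_4 & E_{i4}^\pm & E_{jk}^+ & F_s & F_t\\ \hline
\Delta & 0&2&0&2&2&2\\
\Phi   & 0&4&0&2&6&2
\end{array}
\]
By the table, both are orthogonal to every $L_i$, and $\Delta^2=-2$, $\Delta\cdot\Phi=2$, $\Phi^2=0$. Hence $\Delta$ and $\Delta+\Phi$ span the remaining summand $\langle-2\rangle\oplus\langle2\rangle$.
\end{pf}

\subsection{The orthogonal complement}

\begin{prop}\label{tra}
The complement $T=N^\perp$ in $H^2(S,\Z)$ is isometric to $U(2)^2\oplus\langle-2\rangle^4$.
\end{prop}

\begin{pf}
Recall that $D_4^*/D_4\cong(\Z/2)^2$. By Proposition~\ref{alg}, $N$ has signature $(1,13)$ and $N^*/N\cong(\Z/2)^8$. By (F1) and (F2), $T$ has signature $(2,6)$ and $T^*/T\cong(\Z/2)^8$. Thus $2T^*\subset T$. Since $T$ has rank $8$, both subgroups have index $2^8$ in $T^*$, and so $T=2T^*$.

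This equality says that $T$, with its form divided by $2$, is an integral unimodular lattice. Its signature is $(2,6)$, so by (F3) it is odd and isometric to $U^2\oplus\langle-1\rangle^4$. Doubling the form gives the assertion.
\end{pf}

\begin{pf}[Proof of Theorem 1]
For every double $4H$ surface, $N$ is a primitive sublattice of rank $14$ in $\Pic(S)$. By Proposition~\ref{rank}, a general member therefore has Picard number exactly $14$. Whenever the Picard number is $14$, primitivity gives $\Pic(S)=N$, and hence $\Tra(S)=T$. Propositions~\ref{alg} and~\ref{tra} give the two isometries.
\end{pf}

\end{document}
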